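\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,enumitem,microtype}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tp}{top}

\title{Monotonicity and Droop Proportionality\\ in Randomized Multiwinner Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Single Transferable Vote (STV) satisfies proportionality for solid coalitions (PSC) at the Droop quota, but it is not monotone: a candidate can lose her seat by gaining support. Whether the guarantees of STV can be had without this defect was raised as a major problem by Woodall in the 1990s. Even for randomized rules, a positive answer was known only for the weaker Hare quota. We solve the problem for randomized rules. Our rule, Shortfall STV, excludes each candidate with probability proportional to the number of votes by which she misses the quota. Every committee it can return satisfies PSC at the Droop quota, and even the recently introduced Strong-PSC. Its selection probabilities satisfy candidate monotonicity, later-no-harm, and later-no-help. In fact, the rule meets eight of Woodall's nine monotonicity criteria, and we prove that no rule can add the ninth. A variant is candidate monotone and Pareto optimal, and its dual is a candidate monotone rule that always selects from the proportional multiwinner veto core. Finally, we show that our exclusion probabilities are forced: with $k\geq 2$ seats and $k+2$ candidates who are all below the quota, no other tally-based way of excluding a candidate is monotone. The problem for deterministic rules remains open.
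\end{abstract}

\section{Introduction}

Two requirements are basic when a committee is elected from ranked ballots. The first is proportionality. Its standard form is \emph{proportionality for solid coalitions} (PSC): if more than $\ell$ quotas of voters rank the same set of candidates on top, then $\ell$ of these candidates should be elected \citep{Dummett84}. With $n$ voters and $k$ seats, the smallest quota for which this can be guaranteed is the Droop quota $\frac{n}{k+1}$. The second requirement is \emph{candidate monotonicity}: a candidate should not be harmed when voters rank her higher.

The Single Transferable Vote (STV) meets the first requirement. It also assures voters that their later preferences can neither harm nor help their earlier ones. However, STV is not monotone \citep{DoKr77}, and its failures occur in real elections \citep{McGr23}. \citet{Woodall97} therefore called it a major unsolved problem ``whether there exist rules that retain the important political features of STV and are also more monotonic.'' This problem motivated the Expanding Approvals Rule, which satisfies only restricted forms of monotonicity \citep{AzLe20}. No deterministic rule is known to combine PSC with candidate monotonicity for all committee sizes \citep{ALPPR25}.

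\citet{Peters24} made progress by allowing randomization. He constructed a lottery with monotone selection probabilities whose outcomes satisfy PSC for the larger Hare quota $\frac nk$. The two quotas make substantially different demands. With one seat, the Hare quota protects only a unanimous electorate, so a random dictatorship suffices, whereas the Droop quota protects every majority. With an odd number of seats, only the Droop quota guarantees every solid majority a majority of the committee. It is the Droop version that \citet{Woodall94} regarded as indispensable. It is also the version that underlies the proportional veto core of \citet{Moulin81} and its extension to committees by \citet{AGL26}.

In this paper, we show that one change to STV gives monotonicity at the Droop quota. When a candidate has to be excluded, we do not take the one with the fewest votes. We draw a candidate at random, with probability proportional to her \emph{shortfall} from the quota. The shortfalls add up to an amount that depends only on the number of remaining candidates. Hence, when $x$ gains votes, her risk of exclusion is passed to her rivals, and no rival becomes safer. Every sequence of exclusions that spares $x$ then becomes at least as likely as before, up to the point where she is certain to win.

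\subsection{Our Contributions}

We prove the following results (see also \Cref{tab:summary}).

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item We introduce \emph{Shortfall STV}, an anonymous and neutral randomized rule that can be sampled efficiently. All of its outcomes satisfy Strong-PSC, the strengthening of Droop-PSC due to \citet{AGL26}, and its selection probabilities are monotone in a strong sense (\Cref{thm:main}). This holds for all numbers of voters, candidates, and seats, and also for truncated ballots.

\item Consequently, Shortfall STV retains Droop proportionality, later-no-harm, and later-no-help, and it satisfies eight of the nine monotonicity criteria of \citet{Woodall97} (\Cref{cor:woodall}). No rule satisfies these properties together with the ninth criterion (\Cref{prop:ninth}).

\item Candidate monotonicity and Strong-PSC can further be combined with Pareto optimality (\Cref{thm:pareto}). By duality, the same holds for the proportional multiwinner veto core (\Cref{cor:veto}).

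\item The exclusion probabilities are not an arbitrary design choice. For $k\geq2$ seats and $k+2$ candidates below the quota, they are the only function of the tallies that makes STV candidate monotone (\Cref{thm:unique}).
\end{enumerate}

Our rules use randomness in an essential way. Woodall states his criteria in terms of winning probabilities, but he reserves chance for breaking rare ties. We thus settle the randomized version of his problem, and not the deterministic one.

\begin{table}[t]
\centering
\begin{tabular}{llcc}
\toprule
Rule & Guarantee for every outcome & Candidate monotone & Deterministic\\
\midrule
STV & Strong-PSC (Droop) & no & yes\\
Ordered Phragm\'en & weak PSC only & yes & yes\\
\citet{Peters24} & PSC (Hare) & yes & no\\
Shortfall STV & Strong-PSC (Droop) & yes & no\\
\bottomrule
\end{tabular}
\caption{Shortfall STV and the closest known rules. Weak PSC protects only coalitions that are large enough to elect all the candidates they support.}
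\label{tab:summary}
\end{table}

\subsection{Related Work}

\paragraph{Monotonicity and Proportionality.}
The closest work is that of \citet{Peters24}. He derives selection probabilities from Phragm\'en's ordered rule and implements them by a lottery over committees that satisfy Hare-PSC. These probabilities cannot be implemented at the Droop quota: for one seat, they give the favorite of two thirds of the voters a probability of only $\frac23$. We do not prescribe selection probabilities at all, and instead control the probabilities of the individual exclusions. For one seat, deterministic rules satisfying Droop-PSC and candidate monotonicity exist \citep{Woodall97}. On the other hand, \citet{Woodall87} showed that Droop-PSC, later-no-harm, later-no-help, and a strong form of monotonicity are incompatible with always electing the plurality winner when only first preferences are cast. Our rule gives up this last condition.

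\paragraph{Phragm\'en's Rule and Veto Proportionality.}
We count votes with Phragm\'en's ordered rule, viewed as an eating process in the style of \citet{BoMo01}. This rule is candidate monotone but fails PSC, which \citet{Janson16} attributes to its lack of eliminations. \citet{ALPPR25} obtain PSC and committee monotonicity by repeatedly deleting the candidate that it ranks last, and the final round of our rule is one such deletion. \citet{AGL26} introduce Strong-PSC as the dual of the proportional multiwinner veto core and prove that STV satisfies it. \citet{MiKi26} study the same axiom under the name robust PSC. Our proof of proportionality follows the argument of \citet{AGL26} for STV. The monotonicity of singlewinner rules that select from the veto core is examined by \citet{KoIa24}.

\paragraph{Randomized Voting.}
Probabilities that are affine in vote counts are familiar from strategyproof singlewinner lotteries \citep{Gibbard77,Barbera79}. There, as in our exclusion step, a swap of two candidates moves probability only between these two. Lotteries have also been used to combine fairness guarantees in approval-based committee voting \citep{ALSVW23} and to obtain monotonicity in apportionment \citep{CGSTV24}.

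\section{The Model}

We first fix our notation and then state the proportionality and monotonicity axioms.

\subsection{Randomized Multiwinner Elections}

There is a non-empty set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a committee size $k$ with $1\leq k<m$. Each voter $i$ reports a complete and transitive relation $\succsim_i$ on $C$, whose strict part is $\succ_i$. A \emph{profile} $R$ lists these relations, and $R|_A$ is its restriction to $A\subseteq C$. The main case is that of strict rankings. We permit ties in order to cover \emph{truncated ballots}, which list some candidates in strict order and leave the others tied at the bottom. Our negative results use only strict rankings. We write $X\succ_S Y$ if $x\succ_i y$ for all $i\in S$, $x\in X$, and $y\in Y$.

A \emph{randomized committee rule} assigns to every $R$ and $k$ a probability distribution over the size-$k$ subsets of $C$. When the rule and $k$ are clear, $\pi_x(R)$ denotes the probability that $x$ is elected. A rule satisfies a property of committees \emph{ex post} if every committee with positive probability has this property. A rule is \emph{anonymous} if it treats the voters symmetrically, \emph{neutral} if it treats the candidates symmetrically, and \emph{homogeneous} if replicating the profile does not change its output.

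\begin{definition}[Strong-PSC; \citealp{AGL26}]
A committee $W$ satisfies \emph{Strong-PSC} if $|W\cap X|\geq\min(|X|,\ell)$ for all $S\subseteq N$, $X,Y\subseteq C$, and $\ell\in\mathbb N$ with
\[
X\succ_S Y\qquad\text{and}\qquad |S|>\bigl(\ell+|C\setminus(X\cup Y)|\bigr)\frac{n}{k+1}.
\]
It satisfies \emph{PSC} if this holds whenever $Y=C\setminus X$.
\end{definition}

From now on, PSC always refers to the Droop quota. For truncated ballots, it is Woodall's Droop proportionality criterion. For ballots with arbitrary ties, it is weaker than the generalized PSC of \citet{AzLe20}, which we do not address.

\subsection{Monotonicity}

A profile $R'$ arises from $R$ by \emph{raising} $x$ if the two profiles have the same voters, they agree on $C\setminus\{x\}$, and for all $i$ and $c$ we have that $x\succsim_i c$ implies $x\succsim_i' c$ and $x\succ_i c$ implies $x\succ_i' c$. A rule is \emph{candidate monotone} if $\pi_x(R')\geq\pi_x(R)$ in this situation.

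We will prove a stronger property. For a non-empty set $B\subseteq C$, let $\tp_i(B)$ be the set of voter $i$'s most preferred candidates in $B$. The \emph{vote share} of $c\in B$ is
\[
v_R(c,B)=\frac1n\sum_{i\in N\colon c\in\tp_i(B)}\frac1{|\tp_i(B)|}.
\]
For strict rankings, this is the fraction of voters who rank $c$ first among $B$. The vote shares in $B$ sum to one. Moreover,
\begin{equation}\label{eq:shrink}
v_R(c,B')\geq v_R(c,B)\qquad\text{whenever } c\in B'\subseteq B,
\end{equation}
because $c\in\tp_i(B)$ implies $\tp_i(B')=\tp_i(B)\cap B'$.

\begin{definition}[Support Monotonicity]
Let $R$ and $R'$ be profiles on $C$, possibly with different voters. We call $R'$ an \emph{$x$-improvement} of $R$ if $v_{R'}(c,B)\leq v_R(c,B)$ for all sets $B$ containing $x$ and all $c\in B\setminus\{x\}$. A rule is \emph{support monotone} if $\pi_x(R')\geq\pi_x(R)$ whenever $R'$ is an $x$-improvement of $R$.
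\end{definition}

In words, $x$ is not harmed by a change that increases no rival's vote share in any contest in which $x$ takes part. This covers the following changes.

\begin{lemma}\label{lem:changes}
Each of the following operations yields an $x$-improvement.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Raising $x$.
\item Replacing a truncated or complete ballot that begins with a (possibly empty) list $P$ not containing $x$ by any ballot that begins with $P$ followed by $x$.
\item Adding ballots that rank $x$ uniquely first.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $B$ with $x\in B$ and $c\in B\setminus\{x\}$, and write $\tp'_i$ for the most preferred candidates after the change. For (1), let $c\in\tp_i'(B)$. Then $x\succ_i c$ is impossible and all other comparisons of $c$ are unchanged, so $c\in\tp_i(B)$. Every $d\in\tp_i(B)$ satisfies $d\succsim_i c$ and thus $d\succsim_i'c$. Hence $\tp_i(B)\subseteq\tp_i'(B)$, and voter $i$ gives $c$ no more than before. For (2), if $P$ contains a member of $B$, the voter's favorite in $B$ does not change. Otherwise her new favorite is $x$, and she gives nothing to $c$. For (3), adding $j$ such ballots multiplies $v_R(c,B)$ by $\frac{n}{n+j}$.
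\end{proof}

\section{A Monotone Version of STV}

We now define our rule and prove the main theorem.

\subsection{Shortfall STV}

The rule maintains a set $A$ of remaining candidates and recounts the ballots after every exclusion. We measure votes in Droop quotas, so there are $k+1$ units of votes in total and a candidate needs one unit.

\paragraph{The Count.}
Let $A\subseteq C$ with $|A|\geq k+1$. The \emph{count} for $(R,A)$ runs from time $0$ to time $k+1$. Each $c\in A$ holds an amount $u_c(t)$, with $u_c(0)=0$. Let $B(t)=\{c\in A\colon u_c(t)<1\}$. The amount of each $c\in B(t)$ grows at rate $v_R(c,B(t))$, and all other amounts stay at $1$. Thus, each voter pours her vote into her favorite candidate who still lacks a quota. The amounts grow at total rate $1$ as long as $B(t)\neq\emptyset$. Since $|A|\geq k+1$, the set $B(t)$ is therefore non-empty for all $t<k+1$, and
\begin{equation}\label{eq:total}
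\sum_{c\in A}u_c(t)=t\qquad\text{for all } t\in[0,k+1].
\end{equation}
The \emph{tally} of $c$ is $p_c(R,A)=u_c(k+1)$, and her \emph{shortfall} is $1-p_c(R,A)$. We call $c$ \emph{safe} if her amount reaches $1$ strictly before time $k+1$, and \emph{exposed} otherwise. The set $E(R,A)$ of exposed candidates is non-empty, as it is the intersection of the nested non-empty finite sets $B(t)$ with $t<k+1$. It contains every candidate with a positive shortfall.

\begin{definition}[Shortfall STV]
Start with $A=C$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item While $|A|>k+1$, remove one candidate from $A$, choosing $c$ with probability
\[
\frac{1-p_c(R,A)}{|A|-(k+1)}.
\]
\item When $|A|=k+1$, remove a uniformly random member of $E(R,A)$ and elect the other $k$ candidates.
\end{enumerate}
\end{definition}

By \eqref{eq:total}, the probabilities in step (1) sum to one. In step (2), all tallies equal $1$, so the rule removes the last candidate to reach the quota and uses chance only to break ties.

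\begin{example}
Let $k=2$ and consider the profile
\[
6\colon a,b,c,d\qquad 3\colon c,b,d,a\qquad 3\colon d,c,b,a.
\]
Candidate $a$ reaches the quota at time $2$, after which her voters support $b$. The tallies of $a,b,c,d$ are $1,\frac12,\frac34,\frac34$, so we remove $b$, $c$, and $d$ with probabilities $\frac12$, $\frac14$, and $\frac14$. The final round then removes $d$, $d$, and $b$, respectively. Hence, $\{a,c\}$ is elected with probability $\frac34$ and $\{a,b\}$ with probability $\frac14$.
\end{example}

\begin{example}\label{ex:paradox}
Let $k=1$ and consider a standard monotonicity failure of STV:
\[
6\colon a,b,c\qquad 5\colon c,a,b\qquad 4\colon b,c,a\qquad 2\colon b,a,c.
\]
Here, $a$ wins exactly if $c$ is excluded first, and STV does exclude $c$. If the last two voters raise $a$, then STV excludes $b$ and elects $c$. Under Shortfall STV, the exclusion probabilities of $a,b,c$ change from $\frac5{17},\frac5{17},\frac7{17}$ to $\frac1{17},\frac9{17},\frac7{17}$. The votes that moved from $b$ to $a$ do not affect the risk of $c$, so $a$ wins with probability $\frac7{17}$ in both profiles.
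\end{example}

Our main result is the following. We prove it in the next two subsections.

\begin{theorem}\label{thm:main}
Shortfall STV is support monotone and satisfies Strong-PSC ex post. In particular, it is candidate monotone and satisfies PSC ex post. It is also anonymous, neutral, and homogeneous, and it can be sampled in expected polynomial time.
\end{theorem}

\subsection{Proportionality}

Proportionality holds because only exposed candidates are removed. For later use, we allow several candidates to be removed at once.

\begin{lemma}\label{lem:psc}
Let $W$ be a size-$k$ committee obtained from $C$ in rounds, where each round removes from the current set $A$ a non-empty set $D\subseteq E(R,A)$ with $\sum_{c\in D}p_c(R,A)\leq1$. Then $W$ satisfies Strong-PSC.
\end{lemma}

\begin{proof}
Let $X\succ_S Y$, let $Z=C\setminus(X\cup Y)$, and suppose that $|S|>(\ell+|Z|)\frac n{k+1}$. If $X\subseteq W$, there is nothing to prove. Otherwise, consider the last round that removes a member $b$ of $X$. Let $A$ and $D$ be the sets of this round, so that $W\cap X=(A\setminus D)\cap X$.

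Since $b$ is exposed, $b\in B(t)$ for all $t<k+1$. The voters in $S$ strictly prefer $b$ to all candidates in $Y$, so they give nothing to $Y$ during the count. Therefore,
\[
\sum_{c\in A\setminus Y}p_c(R,A)\;\geq\;(k+1)\frac{|S|}{n}\;>\;\ell+|Z|.
\]
The candidates in $D$ contribute at most $1$ to this sum in total, and every other candidate contributes at most $1$. Hence, $(A\setminus D)\setminus Y$ has more than $\ell+|Z|-1$ members, and thus at least $\ell+|Z|$. At most $|Z|$ of them lie outside $X$, so $|W\cap X|\geq\ell$.
\end{proof}

\subsection{Monotonicity}

We begin by comparing two counts. The idea is that a candidate who fills up earlier releases her voters earlier, which can only speed up the other candidates.

\begin{lemma}\label{lem:compare}
Let $F\subseteq A_1\subseteq A_2$ with $|A_1|\geq k+1$. For $j\in\{1,2\}$, let $u^j$ and $B_j$ describe the count for $(R_j,A_j)$. Suppose that, for all $t<k+1$,
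\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $A_1\setminus F\subseteq B_2(t)$, and
\item $v_{R_1}(c,B_2(t))\geq v_{R_2}(c,B_2(t))$ for all $c\in F\cap B_2(t)$.
\end{enumerate}
Then $u^1_c(t)\geq u^2_c(t)$ for all $c\in F$ and $t\in[0,k+1]$.
\end{lemma}

\begin{proof}
Choose $0=t_0<t_1<\dots<t_r=k+1$ such that $B_1$ and $B_2$ are constant on each interval $[t_h,t_{h+1})$. The claim holds at $t_0$. Suppose that it holds at $t_h$ for some $h<r$, and abbreviate $B_j=B_j(t_h)$. Every $c\in F\cap B_1$ has $u_c^2(t_h)\leq u_c^1(t_h)<1$ and so lies in $B_2$. Together with (i), this shows that $B_1\subseteq B_2$. For $c\in F\cap B_1$, we infer from \eqref{eq:shrink} and (ii) that
\[
v_{R_1}(c,B_1)\geq v_{R_1}(c,B_2)\geq v_{R_2}(c,B_2).
\]
Thus, $u^1_c$ grows at least as fast as $u^2_c$ until $t_{h+1}$. For $c\in F\setminus B_1$, we have $u^1_c=1\geq u^2_c$ on the whole interval. Hence, the claim holds on $[t_h,t_{h+1}]$, and the lemma follows by induction.
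\end{proof}

We use this comparison in two ways.

\begin{lemma}\label{lem:key}
Let $x\in A\subseteq C$ with $|A|\geq k+1$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $x$ is safe for $(R,A)$, then $x$ is safe for $(R,A')$ whenever $x\in A'\subseteq A$ and $|A'|\geq k+1$.
\item If $R'$ is an $x$-improvement of $R$ and $x$ is exposed for $(R',A)$, then $p_c(R',A)\leq p_c(R,A)$ for all $c\in A\setminus\{x\}$. Moreover, $x\in E(R,A)\subseteq E(R',A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \Cref{lem:compare} with $R_1=R_2=R$, $F=A_1=A'$, and $A_2=A$. Both conditions hold trivially, so $x$ reaches $1$ in the count for $A'$ no later than in the count for $A$.

For (2), apply \Cref{lem:compare} with $R_1=R$, $R_2=R'$, $A_1=A_2=A$, and $F=A\setminus\{x\}$. Since $x$ is exposed for $(R',A)$, we have $x\in B_2(t)$ for all $t<k+1$. This is condition (i), and it yields (ii) by the definition of an $x$-improvement. Hence, $u^1_c(t)\geq u^2_c(t)$ for all $c\neq x$ and all $t$. This proves the inequality between the tallies. It also shows that every $c\neq x$ who is exposed for $(R,A)$ is exposed for $(R',A)$. Finally, \eqref{eq:total} gives $u^1_x(t)\leq u^2_x(t)<1$ for all $t<k+1$, so $x\in E(R,A)$.
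\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Each round removes a single exposed candidate, so Strong-PSC follows from \Cref{lem:psc}.

For support monotonicity, let $R'$ be an $x$-improvement of $R$. For a set $A$ with $x\in A$ and $|A|\geq k+1$, let $V(A)$ and $V'(A)$ be the probabilities that $x$ is elected under $R$ and $R'$ when the rule is started from $A$. We show by induction on $|A|$ that $V'(A)\geq V(A)$. The case $A=C$ is the claim.

If $x$ is safe for $(R',A)$, then she stays safe in all later rounds by \Cref{lem:key}(1). She is therefore never removed, and $V'(A)=1$. Suppose next that $x$ is exposed for $(R',A)$, so that \Cref{lem:key}(2) applies. If $|A|=k+1$, then $x\in E(R,A)\subseteq E(R',A)$ gives
\[
V'(A)=1-\frac1{|E(R',A)|}\;\geq\;1-\frac1{|E(R,A)|}=V(A).
\]
If $|A|>k+1$, we condition on the next removal. Removing $x$ contributes nothing, so
\[
V'(A)=\sum_{c\in A\setminus\{x\}}\frac{1-p_c(R',A)}{|A|-(k+1)}\,V'(A\setminus\{c\})
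\;\geq\;\sum_{c\in A\setminus\{x\}}\frac{1-p_c(R,A)}{|A|-(k+1)}\,V(A\setminus\{c\})=V(A).
\]
The inequality holds term by term. All factors are non-negative, the first factors are ordered by \Cref{lem:key}(2), and the second factors are ordered by the induction hypothesis. Candidate monotonicity now follows from \Cref{lem:changes}(1).

The rule depends on the profile only through the vote shares and treats the candidates symmetrically. It is therefore anonymous, homogeneous, and neutral. Finally, it performs $m-k$ counts, each with at most $m$ phases of constant rates. In a phase with set $B$, all rates are multiples of $1/(n|B|)$. Consequently, a common denominator of the time and the amounts grows by a factor of at most $nm$ per phase. All probabilities are thus rationals of polynomial size, and they can be sampled exactly in expected polynomial time.
\end{proof}

\subsection{Woodall's Criteria}\label{sec:woodall}

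For truncated ballots, \citet{Woodall97} distinguishes nine monotonicity criteria. Each says that $\pi_x$ does not decrease under one of the following changes.
\begin{itemize}[leftmargin=*]
\item Candidate $x$ is raised on some ballots. The candidates now below her are kept (\emph{mono-raise}), deleted (\emph{mono-raise-delete}), or replaced arbitrarily (\emph{mono-raise-random}).
\item Candidate $x$ is appended to ballots that did not list her (\emph{mono-append}).
\item Some ballots are replaced by ballots that list only $x$ (\emph{mono-sub-plump}) or list $x$ first (\emph{mono-sub-top}).
\item Ballots that list only $x$ (\emph{mono-add-plump}) or list $x$ first (\emph{mono-add-top}) are added.
\item Ballots that rank $x$ below all other candidates are removed (\emph{mono-remove-bottom}).
\end{itemize}
In addition, \emph{later-no-harm} and \emph{later-no-help} say that $\pi_x$ does not decrease and does not increase, respectively, when further candidates are appended to a ballot that lists $x$.

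\begin{corollary}\label{cor:woodall}
Shortfall STV satisfies later-no-harm, later-no-help, and all of the above criteria except possibly mono-remove-bottom.
\end{corollary}

\begin{proof}
The first six changes consist of operations of type (2) in \Cref{lem:changes}, and the next two are of type (3). If a ballot that lists $x$ is altered only below $x$, then both this change and its reverse are of type (2), so $\pi_x$ stays the same.
\end{proof}

We will see in \Cref{prop:ninth} that the exception is unavoidable.

\section{Pareto Optimality and Veto Proportionality}

In this section, we extend our construction to two further properties studied by \citet{AGL26}.

\subsection{Pareto Optimality}

We say that $c$ \emph{dominates} $d$ if $c\succ_i d$ for all voters $i$. A committee is \emph{Pareto optimal} if none of its members is dominated by a non-member. Shortfall STV can violate this condition. For $k=1$ and the three ballots $a,d,b,c$ and $b,a,d,c$ and $c,a,d,b$, it may remove $a$, then $b$, and then elect $d$. To prevent this, we define \emph{Pareto Shortfall STV} like Shortfall STV, except that a removed candidate takes all candidates that she dominates with her.

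\begin{theorem}\label{thm:pareto}
Pareto Shortfall STV is well defined and candidate monotone. It satisfies Strong-PSC and Pareto optimality ex post.
\end{theorem}

\begin{proof}
Let $D_R(c)$ consist of $c$ and all candidates that $c$ dominates in $R$. Suppose that $c$ is drawn from $A$. Since $c$ is exposed, she lies in $B(t)$ for all $t<k+1$, so all other members of $A\cap D_R(c)$ have tally $0$. If $|A|=k+1$, all tallies are $1$, and only $c$ is removed. If $|A|>k+1$, then $p_c(R,A)<1$. The tallies in $A\setminus D_R(c)$ then sum to more than $k$, so at least $k+1$ candidates remain. Hence, the rule is well defined and returns $k$ candidates.

In each round, the removed candidates are exposed and have a total tally of at most $1$. Strong-PSC therefore follows from \Cref{lem:psc}. As domination is transitive, each candidate is removed no later than every candidate who dominates her. This gives Pareto optimality.

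Now let $R'$ arise from $R$ by raising $x$, and define $V$ and $V'$ as in the proof of \Cref{thm:main}. The argument is unchanged if $x$ is safe for $(R',A)$ or if $|A|=k+1$. Otherwise, let $G=\{c\in A\colon x\notin D_R(c)\}$. A candidate $c\in G$ does not dominate $x$ in $R'$ either, and domination among the other candidates is the same in both profiles. Thus, $D_{R'}(c)=D_R(c)$ for all $c\in G$. By \Cref{lem:key}(2) and the induction hypothesis,
\[
V'(A)\geq\sum_{c}\frac{1-p_c(R',A)}{|A|-(k+1)}\,V'(A\setminus D_R(c))
\geq\sum_{c}\frac{1-p_c(R,A)}{|A|-(k+1)}\,V(A\setminus D_R(c))=V(A),
\]
where both sums range over all $c\in G$ with $p_c(R,A)<1$.
\end{proof}

Domination between two rivals of $x$ depends on how they are ranked below $x$. We therefore do not claim support monotonicity for this variant.

\subsection{The Proportional Multiwinner Veto Core}

In this subsection, all rankings are strict, and $\mathit{rev}(R)$ denotes the profile in which each ranking of $R$ is reversed. The proportional multiwinner veto core (PMVC) limits how many disliked candidates can be imposed on a group of voters. \citet[Section~3.2]{AGL26} show that a size-$k$ committee $W$ is in the PMVC for $R$ if and only if $C\setminus W$ satisfies Strong-PSC for $\mathit{rev}(R)$ and committee size $m-k$.

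\begin{corollary}\label{cor:veto}
There is an anonymous, neutral, and candidate monotone randomized rule all of whose outcomes are Pareto optimal and belong to the PMVC. It can be sampled in expected polynomial time.
\end{corollary}

\begin{proof}
Run Pareto Shortfall STV on $\mathit{rev}(R)$ with $m-k$ seats and return the complement of its outcome. This committee lies in the PMVC by \Cref{thm:pareto} and the above equivalence. Pareto optimality is preserved when we both reverse the profile and complement the committee. If $R'$ arises from $R$ by raising $x$, then $\mathit{rev}(R)$ arises from $\mathit{rev}(R')$ by raising $x$. So $x$ is at least as likely to be left out for $R$ as for $R'$. Anonymity, neutrality, and the running time follow as in \Cref{thm:main}.
\end{proof}

\begin{remark}
The dual of Shortfall STV itself has a direct description. In each round, the voters continuously veto their least preferred unelected candidates, each of whom absorbs at most one unit, until $m-k+1$ units have been cast. Each of the first $k-1$ seats is drawn with probabilities proportional to the unvetoed amounts. The last seat goes to the last candidate to be fully vetoed. For $k=1$, this is the Simultaneous Veto rule \citep{KiKe23} with uniform tie-breaking.
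\end{remark}

\section{Limits to Improvement}

We finally ask whether Shortfall STV could be made less random or more monotone. All rankings in this section are strict.

\subsection{Uniqueness of the Exclusion Probabilities}

One might prefer to concentrate the exclusion probability on the weakest candidates. We show that this fails already when there is a single round of type (1). Fix $k$ and a set $C$ of $k+2$ candidates. The shortfall vector $\delta(R)=(1-p_c(R,C))_{c\in C}$ is then a rational probability vector.

A \emph{tally-based exclusion rule} is given by a function $\kappa$ that maps each shortfall vector $\delta$ to a probability distribution on $C$, such that $\kappa_c(\delta)=0$ whenever $\delta_c=0$. The rule removes a candidate $c$ drawn from $\kappa(\delta(R))$. It then selects, in an arbitrary way, a size-$k$ committee that satisfies PSC for $R|_{C\setminus\{c\}}$. We do not assume that $\kappa$ is neutral or continuous.

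\begin{theorem}\label{thm:unique}
Let $k\geq2$ and $m=k+2$. If a tally-based exclusion rule is candidate monotone, then $\kappa(\delta)=\delta$ for every rational probability vector $\delta$ with positive entries.
\end{theorem}

\begin{proof}
Let $\Delta$ be the set of rational probability vectors on $C$ with positive entries, and let $e_c$ be the unit vector of $c$. We measure groups of voters in Droop quotas. All weights below are rational, so they can be realized with finitely many voters. If no candidate is ranked first by more than one quota, the tallies equal the first-place weights.\medskip

\textbf{Step 1: A transfer between two candidates cannot shield a third.}
Let $x,y,z$ be distinct candidates, let $\delta'\in\Delta$, let $\varepsilon\in(0,\delta'_y]$ be rational, and set $\delta=\delta'+\varepsilon e_x-\varepsilon e_y$. We claim that
\begin{equation}\label{eq:shield}
\kappa_z(\delta)\leq\kappa_z(\delta').
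\end{equation}
Construct a profile $R$ as follows. A group $H$ of weight $\varepsilon$ ranks $y$ first and $x$ second. For each $c\in C$, a group $G_c$ ranks $c$ first. Its weight is $1-\delta'_c$ if $c\neq x$ and $1-\delta_x$ if $c=x$. The group $G_z$ ranks $x$ second. For $b\notin\{x,z\}$, we divide the second preferences of $G_b$ so that each $c\notin\{x,b\}$ receives a weight greater than $\delta'_c$. This is possible because
\[
\sum_{c\notin\{x,b\}}\delta_c'=1-\delta'_x-\delta'_b<1-\delta'_b.
\]
All other positions are filled arbitrarily. Let $R'$ arise from $R$ by letting $H$ raise $x$ above $y$. Then $\delta(R)=\delta$ and $\delta(R')=\delta'$.

If $z$ is removed from $R$, then $x$ is ranked first by a weight of $2-\delta_x-\delta_z$. This exceeds $1$, since $m\geq4$ and every candidate outside $\{x,y,z\}$ has a positive shortfall. By PSC, $x$ is elected, and so $\pi_x(R)\geq\kappa_z(\delta)$. If some $b\notin\{x,z\}$ is removed from $R'$, then each of the $k$ candidates outside $\{x,b\}$ is ranked first by more than one quota. By PSC, $x$ is not elected, and so $\pi_x(R')\leq\kappa_z(\delta')$. Candidate monotonicity now gives \eqref{eq:shield}.\medskip

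\textbf{Step 2: $\kappa$ is affine on $\Delta$.}
If $\delta\in\Delta$ in Step~1, we can exchange the roles of $x$ and $y$, so \eqref{eq:shield} is an equality. Two vectors in $\Delta$ with the same $z$-entry are connected within $\Delta$ by transfers between the other entries. Hence, there are functions $\varphi_z$ on $(0,1)\cap\mathbb Q$ with $\kappa_z(\delta)=\varphi_z(\delta_z)$ for all $\delta\in\Delta$.

Take distinct candidates $x,y$ and positive rationals $s,t,\varepsilon$ with $s+t+\varepsilon<1$. Consider two vectors in $\Delta$ that have the entries $(s+\varepsilon,t)$ and $(s,t+\varepsilon)$ at $(x,y)$ and agree elsewhere. Since $\kappa$ sums to one at both,
\[
\varphi_x(s+\varepsilon)-\varphi_x(s)=\varphi_y(t+\varepsilon)-\varphi_y(t).
\]
Any two increments of length $\varepsilon$ can thus be compared with a common one, by taking another candidate $y$ and a sufficiently small $t$. So $\varphi_x(s+\varepsilon)-\varphi_x(s)$ is a function of $\varepsilon$ alone. This function is additive on the rationals in $(0,1)$ and therefore equals $\lambda\varepsilon$ for some $\lambda$. It follows that $\varphi_c(s)=\alpha_c+\lambda s$ for constants $\alpha_c$ with $\sum_c\alpha_c+\lambda=1$. Letting $s$ tend to $0$ shows that $\alpha_c\geq0$.\medskip

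\textbf{Step 3: The constants vanish.}
Fix $y$ and a rational probability vector $\delta$ whose only zero entry is $\delta_y$. For $z\neq y$, choose $x\notin\{y,z\}$ and a rational $\varepsilon\in(0,\delta_x)$. Applying \eqref{eq:shield} with $\delta'=\delta-\varepsilon e_x+\varepsilon e_y$ gives $\kappa_z(\delta)\leq\alpha_z+\lambda\delta_z$. Since $\kappa_y(\delta)=0$, summing over $z\neq y$ yields $1\leq\sum_{z\neq y}\alpha_z+\lambda=1-\alpha_y$. Hence, $\alpha_y=0$ for every $y$, and $\lambda=1$.
\end{proof}

In particular, no deterministic tally-based exclusion rule is candidate monotone for $k\geq2$. A deterministic solution of Woodall's problem must therefore use more than the tallies, or not proceed by such exclusions.

\subsection{The Ninth Criterion}

Lastly, we show that \Cref{cor:woodall} cannot be extended to mono-remove-bottom by any rule.

\begin{proposition}\label{prop:ninth}
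For $k=1$ and $m=3$, no randomized rule satisfies ex post PSC, support monotonicity, and mono-remove-bottom. For rules that accept truncated ballots, this remains true if support monotonicity is weakened to later-no-harm, later-no-help, and mono-sub-top.
\end{proposition}

\begin{proof}
Suppose that such a rule exists. Under either set of assumptions, it satisfies mono-sub-top, and $\pi_x$ does not change when ballots that rank $x$ first are reordered below $x$. We use profiles on $\{a,b,c\}$ with $17$ voters in which voters with the same first choice have the same ranking. Once the numbers of first places are fixed, we denote such a profile by the triple of second choices of the $a$-voters, the $b$-voters, and the $c$-voters. We rely on the following observation.
\begin{itemize}
\item[$(\ast)$] Let $\{x,y,z\}=\{a,b,c\}$. If the $y$-voters rank $x$ second, the $z$-voters rank $x$ last, and $y$ has more first places than $x$, then $\pi_x=0$.
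\end{itemize}
Indeed, removing the $z$-voters does not decrease $\pi_x$, and it leaves $y$ with a majority of the first places.

First, let $a,b,c$ have $6,6,5$ first places. In the profile $(c,a,a)$, we have $\pi_c=0$ by $(\ast)$ and $\pi_b=0$ by PSC for $\{a,c\}$. So $\pi_a=1$, and the same holds in $(b,a,a)$. Thus $\pi_b=0$ in $(b,a,a)$, and hence also in $R=(b,c,a)$. Since $\pi_c(R)=0$ by $(\ast)$, we obtain $\pi_a(R)=1$.

Next, let $a,b,c$ have $8,4,5$ first places. In $(c,c,b)$, we have $\pi_b=0$ by $(\ast)$ and $\pi_a=0$ by PSC for $\{b,c\}$. So $\pi_c=1$, and the same holds in $R'=(c,c,a)$. However, $R'$ arises from $R$ by reordering the $a$-voters' ballots below $a$ and replacing two further ballots by ballots that rank $a$ first. Thus $\pi_a(R')\geq\pi_a(R)=1$, a contradiction.
\end{proof}

\section{Conclusion}

We have shown that Droop proportionality and monotonicity are compatible for randomized committee rules. It suffices to run STV and to exclude candidates with probabilities proportional to their shortfalls. The resulting rule satisfies Strong-PSC in every outcome and keeps later-no-harm and later-no-help. Its variants provide Pareto optimality and select from the proportional multiwinner veto core.

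The main open question is still whether a deterministic rule can satisfy PSC and candidate monotonicity, even for the Hare quota. Several questions also remain for randomized rules. Shortfall STV is not committee monotone: in the first profile of \Cref{ex:paradox}, candidate $c$ wins with probability $\frac5{17}$ for one seat but never for two seats. It would be interesting to combine both kinds of monotonicity with PSC. We also do not know whether candidate monotonicity is compatible with Rank-PJR+ \citep{BrPe23} or with generalized PSC for ballots with ties \citep{AzLe20}.

\end{document}
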